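\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\fd}{\mathcal{D}^{\alpha}_t}
\newcommand{\dfd}{\mathcal{D}^{\alpha}_\tau}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ass}[1]{\textbf{\upshape A#1}}

\title{An optimal discrete Gr\"onwall inequality for subdiffusion problems
on arbitrary time meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fractional Gr\"onwall inequality for discrete Caputo derivatives
whose kernels dominate a multiple of the L1 kernels. We prove it on arbitrary
meshes, under a positivity condition and a step size condition that cannot be
weakened, and we find the optimal growth rate. In the linear form of the
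inequality, the best constant is determined within a factor of~$5$, uniformly in
the fractional order, the step size and the number of steps. In the quadratic
form used for energy estimates, the growth rate is exactly half as large. For
the L1 formula we also obtain a pointwise-in-time version on every mesh.
\end{abstract}

\section{Introduction}
This paper sharpens the discrete Gr\"onwall inequality of Liao, McLean and
Zhang~\cite{LMZ}, a standard tool for analysing time discretizations of the
reaction-subdiffusion problem
\begin{equation}\label{eq:pde}
\fd u+\mathcal{L}u=f(x,t,u)\quad\text{in $\Omega\times(0,T]$},\qquad
u|_{\partial\Omega}=0,\qquad u|_{t=0}=u_0.
\end{equation}
Here $\fd$ is the Caputo derivative of order $\alpha\in(0,1)$ and $\mathcal L$ is
a second-order elliptic operator. Solutions typically behave like $t^\alpha$ near
$t=0$, so graded~\cite{SOG} or adaptive meshes are needed, and a stability theory
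should ask as little as possible of the mesh.

In continuous time, $\fd v\le\ell v$ implies $v(t)\le E_\alpha(\ell t^\alpha)v(0)$,
where $E_\alpha(z):=\sum_{k\ge0}z^k/\Gamma(1+k\alpha)$. Liao, Li and
Zhang~\cite{LLZ} found a discrete analogue for the nonuniform L1 formula, and
\cite[Theorems 3.1 and 3.2]{LMZ} extended it to general monotone kernels. In the
notation of Section~\ref{sec:gronwall}, their estimate is
\begin{equation}\label{eq:old}
v^n\le2E_\alpha\bigl(2\max(1,\rho)\,\ell t_n^\alpha\bigr)(v^0+G_n)
\quad\text{provided}\quad\kappa:=\ell\,\Gamma(2-\alpha)\tau^\alpha\le\tfrac12,
\end{equation}
where $\tau$ bounds the steps, $\rho$ bounds the ratios $\tau_k/\tau_{k+1}$, and
$G_n$ measures the forcing. Losses inside $E_\alpha$ are costly, because
$E_\alpha(\mu t^\alpha)$ grows like $\exp(\mu^{1/\alpha}t)$.

The closest later work is by Feng, Li, Liu and Tang~\cite{FLLT}. They removed the
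ratio condition for completely positive schemes with kernels comparable to the L1
kernels. Their growth estimate treats the linear inequality with constant
forcing, for sufficiently small steps, with a multiple of $\ell$ inside
$E_\alpha$ that is not optimized. Yin and Mei~\cite[Theorem~1]{YM} stated a bound
with the continuous constant $E_\alpha(\ell t_n^\alpha)$, but
Theorem~\ref{thm:sharp} shows that this cannot hold for the implicit inequality.
Pointwise-in-time estimates for the semilinear L1 scheme on uniform and graded
meshes are due to Kopteva~\cite{Kop}, Li, Qin and Zhang~\cite{LQZ}, and Kopteva
and Kelly~\cite{KK}. Recently Li, Liu and Zhang~\cite{LiLiuZhang} bounded
individual resolvent entries in the dissipative case on quasi-uniform meshes.
As in \cite{FLLT,Kop}, we argue by comparison with barrier functions.

Our contributions are as follows.
\begin{itemize}
\item[(i)] We drop the ratio condition and weaken monotonicity to nonnegativity
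of the complementary kernels. We replace $\kappa\le\frac12$ by $\kappa_0<1$,
where $\kappa_0\le\kappa$ involves only the implicit coefficient. The constant in
\eqref{eq:old} becomes $E_\alpha(\ell t_n^\alpha/(1-\kappa_0))$.
\item[(ii)] For every $\kappa<1$ we identify the optimal growth rate $\sigma_*$.
The constant in the linear inequality is at most
$(2-\alpha)E_\alpha(\sigma_*^\alpha t_n^\alpha)$ on every mesh, and at least
$\frac25E_\alpha(\sigma_*^\alpha t_n^\alpha)$ on the uniform mesh. For the
quadratic inequality the optimal rate is $\sigma_*/2$. The natural guess that
$2-\alpha$ can always be replaced by $1$ is false.
\item[(iii)] For the L1 formula we remove the maximum over earlier time levels
from the forcing term, on every mesh and with the same exponential rate.
\end{itemize}
Section~\ref{sec:derivative} reduces general kernels to the L1 kernels and bounds
a discrete Mittag--Leffler function from both sides. The key step is
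Lemma~\ref{lem:exp}, which shows that the uniform mesh is extremal for
exponentials. Section~\ref{sec:gronwall} contains the main results, and
Section~\ref{sec:stability} applies them to \eqref{eq:pde}. The appendix gives
the counterexample mentioned in~(ii).

\section{Discrete fractional derivative}\label{sec:derivative}
Let $\omega_p(t):=t^{p-1}/\Gamma(p)$ and $\omega:=\omega_{1-\alpha}$, so that
$\mathcal I^\alpha v=\omega_\alpha*v$ and $\fd v=\omega*v'$. Take time levels
$0=t_0<\dots<t_N=T$ with steps $\tau_n:=t_n-t_{n-1}\le\tau$. For a fixed
$\theta\in[0,1)$, put $v^{n-\theta}:=\theta v^{n-1}+(1-\theta)v^n$ and
$\nabla v^k:=v^k-v^{k-1}$. The general discrete derivative and the L1 derivative
are
\[
(\dfd v)^n:=\sum_{k=1}^nA^{(n)}_{n-k}\nabla v^k,\qquad
(\delta v)^n:=\sum_{k=1}^na^{(n)}_{n-k}\nabla v^k,\qquad
a^{(n)}_{n-k}:=\frac1{\tau_k}\int_{t_{k-1}}^{t_k}\omega(t_n-s)\dd s.
\]
When all $A_0^{(n)}>0$, the complementary kernels of \cite{LLZ,LMZ} are defined by
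$\sum_{j=m}^nP^{(n)}_{n-j}A^{(j)}_{j-m}=1$ for $1\le m\le n$. Writing
$(Pf)^n:=\sum_{j=1}^nP^{(n)}_{n-j}f^j$ and $(Pf)^0:=0$, we have $P\dfd v=v-v^0$
and $\dfd Pf=f$. We refer to the following conditions, for $1\le k\le n\le N$.
\begin{description}
\item[A0.] $P^{(n)}_{n-k}\ge0$.
\item[A1.] $A^{(n)}_0\ge A^{(n)}_1\ge\dots\ge A^{(n)}_{n-1}>0$.
\item[A2.] $A^{(n)}_{n-k}\ge a^{(n)}_{n-k}/\pi_A$ for a constant $\pi_A>0$.
\end{description}
Our Gr\"onwall inequality needs only \Ass0 and \Ass2. Condition \Ass1 implies
$0\le P^{(n)}_{n-j}\le1/A_0^{(j)}$, and hence \Ass0; see the proof of
\cite[Lemma~2.1]{LMZ}.

\begin{example}
The L1 formula satisfies \Ass1 and \Ass2 on every mesh, with $\pi_A=1$. So does
the fast L1 formula with a small enough tolerance, with $\pi_A=3/2$. The
Alikhanov formula does so with $\pi_A=11/4$ if $\tau_k/\tau_{k+1}\le7/4$. See
\cite[Examples 1--3]{LMZ}.
\end{example}

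Denote the complementary kernels of $\delta$ by $Q^{(n)}_{n-j}$. They depend only
on $t_{j-1},\dots,t_n$. As in \cite{LMZ}, Chebyshev's sorting inequality on each
subinterval gives
\begin{equation}\label{eq:cheb}
(\delta f)^n\ge(\fd f)(t_n)\quad\text{if $f$ is continuous and is concave on each
$[t_{k-1},t_k]$.}
\end{equation}

\begin{lemma}\label{lem:Q}
Let \Ass0 and \Ass2 hold.
\begin{enumerate}
\item If $(f^n)$ is nonnegative and nondecreasing, then so is $Qf$, and
$Pf\le\pi_AQf$.
\item For $1\le j\le n$ and $0\le m<n$,
\begin{equation}\label{eq:tail}
0\le Q^{(n)}_{n-j}\le\Gamma(2-\alpha)\tau^\alpha,\qquad
\sum_{i=m+1}^nQ^{(n)}_{n-i}\le\omega_{1+\alpha}(t_n-t_m).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w=Qf$ and set $f^0:=0$. Subtracting consecutive equations of $\delta w=f$
gives
\[
a_0^{(n)}\nabla w^n=\nabla f^n+\sum_{k=1}^{n-1}
\bigl(a^{(n-1)}_{n-1-k}-a^{(n)}_{n-k}\bigr)\nabla w^k.
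\]
The brackets are positive, so $\nabla w^n\ge0$ by induction. Now \Ass2 yields
$\dfd w\ge f/\pi_A$, and applying $P$ proves part~1. The first bound in
\eqref{eq:tail} holds because $1/a_0^{(j)}=\Gamma(2-\alpha)\tau_j^\alpha$. For the
second, let $f(t)=\omega_{1+\alpha}((t-t_m)_+)$. Then $(\delta f)^i=0$ for
$i\le m$, and $(\delta f)^i\ge1$ for $i>m$ by \eqref{eq:cheb}. Apply $Q$.
\end{proof}

Fix $\ell>0$ and $0\le\ell_0\le\ell$, and put
\begin{equation}\label{eq:kappa}
\kappa:=\ell\,\Gamma(2-\alpha)\tau^\alpha,\qquad
\kappa_0:=\ell_0\Gamma(2-\alpha)\tau^\alpha,\qquad
(\mathcal Tf)^n:=\sum_{j=1}^nQ^{(n)}_{n-j}\bigl(\ell_0f^j+(\ell-\ell_0)f^{j-1}\bigr).
\end{equation}
Suppose $\kappa_0<1$. The matrix of $\mathcal T$ is nonnegative and triangular,
with diagonal entries at most $\kappa_0$. Induction gives the \emph{comparison
principle}: if $Y\le H+\mathcal TY$ and $Z\ge H+\mathcal TZ$, then $Y\le Z$. We
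define the discrete Mittag--Leffler function $W$ by $W=1+\mathcal TW$, that is,
\[
W^0=1,\qquad(\delta W)^n=\ell_0W^n+(\ell-\ell_0)W^{n-1}.
\]
Since $W=\sum_k\mathcal T^k1$, Lemma~\ref{lem:Q} shows that $W$ is nondecreasing.

\begin{lemma}\label{lem:explicit}
If $\kappa_0<1$, then $W^n\le E_\alpha\bigl(\ell t_n^\alpha/(1-\kappa_0)\bigr)$.
\end{lemma}
\begin{proof}
Let $f(t)=E_\alpha(\mu t^\alpha)$ with $\mu=\ell/(1-\kappa_0)$. Summation by parts
and \eqref{eq:tail} give
\[
\sum_{j=1}^nQ^{(n)}_{n-j}f^{j-1}
\le\omega_{1+\alpha}(t_n)+\sum_{m=1}^{n-1}\omega_{1+\alpha}(t_n-t_m)\nabla f^m
\le(\mathcal I^\alpha f)(t_n)=\frac{f^n-1}\mu.
\]
Also $\ell_0\sum_jQ^{(n)}_{n-j}\nabla f^j\le\kappa_0(f^n-1)$. Hence
$\mathcal Tf\le(\ell/\mu+\kappa_0)(f-1)=f-1$, and $W\le f$ by comparison.
\end{proof}

To find the optimal rate we use two classical representations. The first is
$\omega(t)=\int_0^\infty e^{-rt}\dd\nu(r)$, where
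$\dd\nu=\pi^{-1}\sin(\pi\alpha)r^{\alpha-1}\dd r$. For $\sigma>0$ it implies
\[
\fd e^{\sigma t}=\sigma^\alpha e^{\sigma t}-\psi_\sigma(t),\qquad
\psi_\sigma(t):=\int_0^\infty\frac\sigma{\sigma+r}e^{-rt}\dd\nu(r),\qquad
\psi_\sigma(0)=\sigma^\alpha.
\]
The second (see \cite{GLL}) is
\begin{equation}\label{eq:ML}
E_\alpha(\sigma^\alpha t^\alpha)=\frac{e^{\sigma t}}\alpha-\phi_\sigma(t),\quad
\phi_\sigma(t):=\int_0^\infty e^{-r\sigma t}\dd\varpi(r),\quad
\dd\varpi:=\frac{\pi^{-1}\sin\pi\alpha}{r^\alpha+r^{-\alpha}-2\cos\pi\alpha}
\frac{\dd r}r.
\end{equation}
Thus $\phi_\sigma$ is positive, decreasing and convex, and
\begin{equation}\label{eq:phi}
\phi_\sigma(0)=\frac{1-\alpha}\alpha,\qquad
\fd\phi_\sigma=\sigma^\alpha\phi_\sigma-\frac{\psi_\sigma}\alpha.
\end{equation}
Let $a_j:=\tau^{-1}\int_{j\tau}^{(j+1)\tau}\omega(s)\dd s$ be the uniform L1
weights. With $\xi:=e^{-\sigma\tau}$, their symbol is
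\begin{equation}\label{eq:symbol}
b_\tau(\sigma):=(1-\xi)\sum_{j\ge0}a_j\xi^j
=\frac{(1-\xi)^2}{\Gamma(2-\alpha)\tau^\alpha}\sum_{k\ge1}k^{1-\alpha}\xi^{k-1}.
\end{equation}
Since $b_\tau=a_0-\sum_{j\ge1}(a_{j-1}-a_j)\xi^j$, the symbol increases strictly
from $0$ to $a_0=\ell/\kappa$ as $\sigma$ runs over $(0,\infty)$.

\begin{lemma}\label{lem:exp}
Let $\sigma>0$ and $\beta:=(2/\tau)\tanh(\sigma\tau/2)<\sigma$. There is a
function $\tilde\psi$ such that, on every mesh with steps at most $\tau$,
\begin{equation}\label{eq:exp}
(\delta e^{\sigma t})^n\ge b_\tau(\sigma)e^{\sigma t_n}-\tilde\psi(t_n),
\end{equation}
with equality when all steps equal $\tau$. Moreover,
\begin{equation}\label{eq:exp2}
\Bigl(1-\frac\alpha2\Bigr)\beta^\alpha\le b_\tau(\sigma)\le\beta^\alpha,\qquad
\psi_\sigma(t)-\frac{\alpha\tau}{2t}\omega(t)\le\tilde\psi(t)\le\psi_\beta(t).
\end{equation}
\end{lemma}
\begin{proof}
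For $h,r>0$ define
\[
w_h(r):=\frac{(1-e^{-\sigma h})(1-e^{-rh})}{rh\,(1-e^{-(\sigma+r)h})},\qquad
\text{so that}\qquad
\frac1{w_h(r)}=\frac r\sigma\chi(\sigma h)+\chi(rh),
\]
where $\chi(x):=(x/2)\coth(x/2)$. Since $\chi\ge1$ is increasing, $w_h(r)$
decreases in $h$, and $w_\tau(r)\le\beta/(\beta+r)$. Direct integration gives
\[
\frac{e^{\sigma t_k}-e^{\sigma t_{k-1}}}{\tau_k}\int_{t_{k-1}}^{t_k}e^{rs}\dd s
=w_{\tau_k}(r)\bigl(e^{(\sigma+r)t_k}-e^{(\sigma+r)t_{k-1}}\bigr).
\]
Replace $w_{\tau_k}$ by $w_\tau$, multiply by $e^{-rt_n}$, sum over $k\le n$, and
integrate against $\nu$. The sum telescopes, and we get
\[
(\delta e^{\sigma t})^n\ge e^{\sigma t_n}\int w_\tau\dd\nu-\tilde\psi(t_n),
\qquad\tilde\psi(t):=\int w_\tau(r)e^{-rt}\dd\nu(r),
\]
with equality on the uniform mesh. Expanding $w_\tau$ in a geometric series shows
that $\int w_\tau\dd\nu=b_\tau(\sigma)$. This proves \eqref{eq:exp}, and
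$w_\tau\le\beta/(\beta+r)$ gives both upper bounds in \eqref{eq:exp2}.

Next, $w_\tau(r)=\bar w\,(1-e^{-r\tau})/(r\tau)$, where
$\bar w=\int_0^\infty\sigma e^{-\sigma s-r\tau\lfloor s/\tau\rfloor}\dd s$ lies
between $\sigma/(\sigma+r)$ and $1$. Hence
$w_\tau(r)\ge\sigma/(\sigma+r)-r\tau/2$. The lower bound for $\tilde\psi$
follows, because $\int re^{-rt}\dd\nu=\alpha\omega(t)/t$.

Finally, the numbers $(1-\xi)^2k\xi^{k-1}$ form a probability distribution on
$k\ge1$ with mean $(1+\xi)/(1-\xi)=2/(\beta\tau)$. Jensen's inequality for
$k^{-\alpha}$ in \eqref{eq:symbol} gives
$b_\tau(\sigma)\ge(\beta/2)^\alpha/\Gamma(2-\alpha)$. By log-convexity,
$(2-\alpha)\Gamma(2-\alpha)=\Gamma(3-\alpha)\le2^{1-\alpha}$, which completes the
proof.
\end{proof}

For $\kappa<1$ we define $\sigma_*$ and $c_*$ by
\begin{equation}\label{eq:star}
b_\tau(\sigma_*)=\ell,\qquad c_*:=\frac1{1-\eta},\qquad
\eta:=\frac{1-\alpha}\alpha\Bigl(\frac{\beta^\alpha}\ell-1\Bigr),\qquad
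\beta:=\frac2\tau\tanh\frac{\sigma_*\tau}2.
\end{equation}
By \eqref{eq:exp2}, $\sigma_*^\alpha>\ell$ and $0\le\eta\le(1-\alpha)/(2-\alpha)$,
so $1\le c_*\le2-\alpha$.

\begin{lemma}\label{lem:upper}
If $\kappa<1$, then
$W^n\le1+c_*\bigl(E_\alpha(\sigma_*^\alpha t_n^\alpha)-1\bigr)$.
\end{lemma}
\begin{proof}
Let $y(t):=\alpha^{-1}e^{\sigma_*t}-\phi_\beta(t)-\eta$. We apply
Lemma~\ref{lem:exp} to the exponential, and \eqref{eq:cheb} and \eqref{eq:phi} to
the concave function $-\phi_\beta$. At each $t_n$ this gives
\[
\delta y\ge\frac{\ell e^{\sigma_*t}-\psi_\beta}\alpha
-\beta^\alpha\phi_\beta+\frac{\psi_\beta}\alpha
=\ell y+\ell\eta-(\beta^\alpha-\ell)\phi_\beta\ge\ell y,
\]
since $\phi_\beta\le(1-\alpha)/\alpha$. As $y$ is increasing and $y(0)=1-\eta$,
applying $Q$ yields $y\ge1-\eta+\mathcal Ty$. Thus $W\le c_*y$. Finally,
$\beta<\sigma_*$ implies $\phi_\beta\ge\phi_{\sigma_*}$, so
$y\le E_\alpha(\sigma_*^\alpha t^\alpha)-\eta$.
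\end{proof}

The uniform mesh provides a matching lower bound.

\begin{lemma}\label{lem:lower}
If $\kappa<1$, $\ell_0=\ell$ and $t_n=n\tau$ for all $n$, then
$W^n\ge\frac25E_\alpha(\sigma_*^\alpha t_n^\alpha)$.
\end{lemma}
\begin{proof}
Write $\sigma=\sigma_*$ and $f_s(t):=\min(t/s,1)$. For $s\ge t_n$ we have
$(\delta f_s)^n=\fd f_s(t_n)$. Otherwise let $t_{k-1}<s\le t_k$ and $i=n-k+1$.
Then
\[
(\delta f_s)^n-\fd f_s(t_n)
=\frac1s\int_{t_{k-1}}^s\bigl(a_{i-1}-\omega(t_n-u)\bigr)\dd u
\le\frac{a_{i-1}-\omega(t_i)}k\le\frac\alpha{1-\alpha}\,\omega(t_n).
\]
The last step uses two facts. First,
$(1-\alpha)a_{i-1}=i\omega(t_i)-(i-1)\omega(t_{i-1})\le\omega(t_i)$, where the
second term is absent if $i=1$. Second, $\omega(t_i)\le k\omega(t_n)$, since
$n\le ik$. Now
$\phi_\sigma(0)-\phi_\sigma(t)=\int_0^\infty f_s(t)\,s\phi_\sigma''(s)\dd s$, and
$\int_0^\infty s\phi_\sigma''(s)\dd s=(1-\alpha)/\alpha$. Therefore
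$\fd\phi_\sigma-\delta\phi_\sigma\le\omega$ at each $t_n$.

Let $Y^n:=E_\alpha(\sigma^\alpha t_n^\alpha)$. Equality in \eqref{eq:exp},
together with \eqref{eq:phi} and \eqref{eq:exp2}, gives
\[
(\delta Y)^n-\ell Y^n
\le\frac{\psi_\sigma(t_n)-\tilde\psi(t_n)}\alpha
-(\sigma^\alpha-\ell)\phi_\sigma(t_n)+\omega(t_n)
\le\tfrac32\omega(t_n)\le\tfrac32a_{n-1}.
\]
Changing $Y^0$ from $1$ to $5/2$ lowers $(\delta Y)^n$ by $\frac32a_{n-1}$. The
modified sequence satisfies $Y\le\frac52+\mathcal TY$, so $Y\le\frac52W$.
\end{proof}

\section{Discrete fractional Gr\"onwall inequality}\label{sec:gronwall}
Let $(g^n)$ and $(\lambda_l)$ be nonnegative sequences, and let $\Lambda>0$ satisfy
$\Lambda\ge\sum_l\lambda_l$. In \eqref{eq:kappa} we take
\[
\ell:=\pi_A\Lambda,\qquad\ell_0:=\pi_A(1-\theta)\lambda_0,
\]
and we put $G_0:=0$ and $G_n:=\max_{1\le k\le n}\sum_{j=1}^kP^{(k)}_{k-j}g^j$.
We allow two choices of a pair $(c,\sigma)$:
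\begin{itemize}
\item[(I)] if $\kappa_0<1$, take $c=1$ and $\sigma^\alpha=\ell/(1-\kappa_0)$;
\item[(II)] if $\kappa<1$, take $c=c_*\le2-\alpha$ and $\sigma=\sigma_*$ from
\eqref{eq:star}.
\end{itemize}
In either case, define
\[
F(t):=1+c\bigl(E_\alpha(\sigma^\alpha t^\alpha)-1\bigr),\qquad
K:=\bigl(1+e^{\sigma\tau/2}\bigr)\sqrt{c/\alpha}.
\]
Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let \Ass0 and \Ass2 hold on an arbitrary mesh, and choose $(c,\sigma)$ by
{\upshape(I)} or {\upshape(II)}. If a nonnegative sequence $(v^k)$ satisfies
\begin{equation}\label{eq:quad}
\sum_{k=1}^nA^{(n)}_{n-k}\nabla(v^k)^2
\le\sum_{k=1}^n\lambda_{n-k}(v^{k-\theta})^2+v^{n-\theta}g^n
\quad\text{for $1\le n\le N$,}
\end{equation}
then
\begin{equation}\label{eq:main}
v^n\le\sqrt{F(t_n)}\,\Bigl(v^0+\min\bigl\{\sqrt{F(t_n)},K\bigr\}G_n\Bigr)
\quad\text{for $1\le n\le N$.}
\end{equation}
\end{theorem}
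\begin{proof}
We first claim that if $Y\le H+\mathcal TY$, with $H$ nonnegative and
nondecreasing, then
\begin{equation}\label{eq:duhamel}
Y^n\le F(t_n)H^0+\sum_{k=1}^nF(t_n-t_{k-1})\nabla H^k.
\end{equation}
By linearity and comparison, it suffices to bound the solution of
$Z=\mathbf 1_{\{n\ge k\}}+\mathcal TZ$. For $k=0$ this is $W$, and $W\le F$ by
Lemma~\ref{lem:explicit} or~\ref{lem:upper}. For $k\ge1$ it vanishes when $n<k$,
and for $n\ge k$ it is at most the function $W$ of the mesh that starts
at~$t_{k-1}$. The claim follows.

Let $M^n:=\max_{0\le k\le n}v^k$ and $Y^n:=(M^n)^2$. By convexity,
\begin{equation}\label{eq:majorant}
\sum_{k=1}^n\lambda_{n-k}(v^{k-\theta})^2
\le\pi_A^{-1}\bigl(\ell_0Y^n+(\ell-\ell_0)Y^{n-1}\bigr),
\end{equation}
and the right side is nondecreasing in $n$. Fix $n$, apply $P$ to
\eqref{eq:quad}, and use Lemma~\ref{lem:Q} to get
\[
(v^k)^2\le(v^0)^2+G_nM^k+(\mathcal TY)^k\quad\text{for $1\le k\le n$.}
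\]
The right side is nondecreasing in $k$, so it also bounds $Y^k$. We may thus apply
\eqref{eq:duhamel} with $H^0=(v^0)^2$ and $H^k=(v^0)^2+G_nM^k$.

By \eqref{eq:ML}, $e^{-\sigma t}F(t)$ is nondecreasing and at most $c/\alpha$. In
particular $F(t-s)\le e^{-\sigma s}F(t)$. Put $x_k:=e^{-\sigma t_k/2}$ and
$u:=\max_{0\le k\le n}M^k/\sqrt{F(t_k)}$. Then \eqref{eq:duhamel} gives
\[
u^2\le(v^0)^2+G_nS,\qquad S:=M^1+\sum_{k=2}^nx_{k-1}^2\nabla M^k.
\]
On one hand, $S\le M^n\le u\sqrt{F(t_n)}$. On the other,
$M^k\le u\sqrt{c/\alpha}\,/x_k$ and $x_{k-1}/x_k\le e^{\sigma\tau/2}$, so summation
by parts yields
\[
S=\sum_{k=1}^{n-1}(x_{k-1}^2-x_k^2)M^k+x_{n-1}^2M^n
\le uK\Bigl(\sum_{k=1}^{n-1}(x_{k-1}-x_k)+x_{n-1}\Bigr)=uK.
\]
Since $v^0\le u$, we conclude that $u\le v^0+\min\{\sqrt{F(t_n)},K\}G_n$.
\end{proof}

\begin{remark}
If $\kappa\le1/2$, choice (I) gives \eqref{eq:old} without the prefactor $2$ and
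without $\rho$. If $\lambda_0=0$, as for linearized schemes, there is no step size
restriction and $F(t)=E_\alpha(\ell t^\alpha)$ is the continuous constant. For
choice (II) with $\alpha$ fixed, \eqref{eq:expansion} shows that both
$\sigma_*^\alpha/\ell$ and $c_*$ are $1+O((\sigma_*\tau)^{2-\alpha})$ as
$\kappa\to0$.
\end{remark}

There is also a linear version.

\begin{theorem}\label{thm:linear}
In Theorem~\ref{thm:main}, replace \eqref{eq:quad} by
\begin{equation}\label{eq:lin}
\sum_{k=1}^nA^{(n)}_{n-k}\nabla v^k\le\sum_{k=1}^n\lambda_{n-k}v^{k-\theta}+g^n
\quad\text{for $1\le n\le N$.}
\end{equation}
Then
\[
v^n\le F(t_n)v^0+\sum_{k=1}^nF(t_n-t_{k-1})(G_k-G_{k-1})\le F(t_n)(v^0+G_n).
\]
\end{theorem}
\begin{proof}
The bound \eqref{eq:majorant} holds with first powers and with $M$ in place
of~$Y$. As before we obtain $M\le v^0+G+\mathcal TM$, and \eqref{eq:duhamel}
applies.
\end{proof}

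\begin{remark}\label{rem:general}
The reaction term enters both proofs only through \eqref{eq:majorant} or its
linear analogue. So its coefficients may depend on $n$, and it may involve $v^0$.
\end{remark}

The next theorem shows that neither the hypotheses nor the rate can be improved.

\begin{theorem}\label{thm:sharp}
In parts 1--3, let $A^{(n)}_{n-k}=a^{(n)}_{n-k}/\pi_A$ and $\Lambda=\lambda_0$.
\begin{enumerate}
\item Let $\theta=0$, $\kappa<1$, $t_n=n\tau$ and
$\mathcal E_n:=E_\alpha(\sigma_*^\alpha t_n^\alpha)$. With $v^0=1$ and $g=0$,
inequality \eqref{eq:lin} has a solution with $v^n\ge\frac25\mathcal E_n$, and
\eqref{eq:quad} has one with $v^n\ge(\frac25\mathcal E_n)^{1/2}$. With $v^0=0$ and
a suitable $g$ having $G_n=1$ for $n\ge1$, they have solutions with
$v^n\ge\frac25\mathcal E_n$ and
$v^n\ge\frac25e^{\sigma_*\tau/2}\mathcal E_n^{1/2}$, respectively.
\item If $\tau_1=\tau$ and $\kappa_0\ge1$, then \eqref{eq:lin} places no bound
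on $v^1$. The same holds for \eqref{eq:quad} if $(1-\theta)\kappa_0\ge1$.
\item If $\theta=0$, $\alpha\le0.08$ and $\kappa$ is small enough, then both
theorems become false when $c_*$ is replaced by $1$.
\item If \Ass0 fails, then both conclusions fail for some $v$, with
$\lambda_l=g^n=0$ and $\Lambda$ small.
\end{enumerate}
\end{theorem}
\begin{proof}
For part~1 we use Lemma~\ref{lem:lower}. When $g=0$, take $v=W$ and $v=\sqrt W$.
When $v^0=0$, let $g^n=A^{(n)}_{n-1}$, so that $Pg=1$. Then $v^n=W^n$ for $n\ge1$
gives equality in \eqref{eq:lin}. For $v^n=(W^1W^n)^{1/2}$, the left side of
\eqref{eq:quad} equals $\Lambda(v^n)^2+W^1g^n$, and $W^1\le v^n$. It remains to
note that $\mathcal E_1\ge e^{\sigma_*\tau}$.

In part~2, with $v^0=g^1=0$, every $v^1\ge0$ satisfies the inequality for $n=1$.
Part~3 follows from Lemma~\ref{lem:counter}, with $v=W$ or $v=\sqrt W$. For
part~4, suppose $P^{(n)}_{n-j}<0$, and let $e_j$ be the $j$th unit vector. For
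small $\varepsilon>0$, the positive sequence $v=1-\varepsilon Pe_j$ has
$\dfd v\le0$ and $v^n>v^0$. But $F\to1$ as $\Lambda\to0$. For \eqref{eq:quad},
use $\sqrt v$.
\end{proof}

\begin{remark}
Among bounds in terms of $\alpha$, $\pi_A$, $\Lambda$, $\tau$ and $t_n=n\tau$,
choice (II) is therefore optimal within a factor $5$ in
Theorem~\ref{thm:linear}. In \eqref{eq:main}, the coefficient of $v^0$ is optimal
within a factor $\sqrt5$, and that of $G_n$ within $10/\sqrt\alpha$. We have not
determined the smallest admissible $c$, nor the best rate for a prescribed split
$0<\ell_0<\ell$. When $\theta>0$, the remaining range
$(1-\theta)\kappa_0<1\le\kappa_0$ for \eqref{eq:quad} is covered, at the cost of a
larger $\ell$, by inserting
$(v^{n-\theta})^2\le(1+\varepsilon)(1-\theta)^2(v^n)^2
+(1+\varepsilon^{-1})\theta^2(v^{n-1})^2$ in \eqref{eq:majorant}.
\end{remark}

For general kernels, $G_n$ cannot be replaced by any multiple of $(Pg)^n$. Indeed,
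take $A^{(2)}_1=A^{(2)}_0$, $\theta=0$, $v^0=0$, $g=e_1$ and
$\lambda_0=0<\lambda_1$. Then $(Pg)^2=0$, whereas equality in \eqref{eq:lin} gives
$v^2>0$. For the L1 formula, however, this replacement is possible on every mesh.

\begin{theorem}\label{thm:pointwise}
Let $\ell_0=\lambda_0$ and $\ell=\lambda_0+\lambda_1>0$, and choose $(c,\sigma)$ by
{\upshape(I)} or {\upshape(II)}. If nonnegative sequences satisfy
$(\delta v)^n\le\lambda_0v^n+\lambda_1v^{n-1}+g^n$ for $1\le n\le N$, then
\[
v^n\le F(t_n)v^0+\frac B\alpha\sum_{j=1}^n
\bigl(1+\sigma(t_n-t_j)\bigr)F(t_n-t_j)\,Q^{(n)}_{n-j}g^j,
\]
where
\[
B:=\frac1{1-\kappa_0}E_\alpha\Bigl(\frac{\gamma(1+\sigma\tau)^\alpha}
{\alpha(1-\kappa_0)}\Bigr),\qquad
\frac1\gamma:=1-\frac{\sin\pi\alpha}{\pi\alpha}.
\]
\end{theorem}
\begin{proof}
Fix $j$ and let $q:=Qe_j$. Let $R$ solve
$(\delta R)^n=\lambda_0R^n+\lambda_1R^{n-1}+e_j^n$ with $R^0=0$. Both sequences
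vanish for $n<j$. By linearity and comparison, it suffices to bound
$f^n:=R^n/q^n$ for $n\ge j$. Write $a_{nk}:=a^{(n)}_{n-k}$ and
$d_{nk}:=a_{n,k+1}-a_{nk}>0$. For $n>j$, the equation $(\delta q)^n=0$ reads
\begin{equation}\label{eq:q}
a_{nn}q^n=\sum_{k=j}^{n-1}d_{nk}q^k.
\end{equation}

\emph{Step 1: $0<\alpha q^{n-1}\le q^n\le q^{n-1}$ for $n>j$.} The lower bound
follows from \eqref{eq:q} and $a_{n,n-1}\le\omega(\tau_n)=(1-\alpha)a_{nn}$. The
upper bound is a known consequence of log-convexity (compare \cite{FL,LTZ}), and
we include the argument. Since $\omega(t_n-s)/\omega(t_{n-1}-s)$ decreases in $s$,
we have $a_{nk}\le ra_{n-1,k}$ for $j\le k<n$, where $r:=a_{nj}/a_{n-1,j}$. From
$(\delta q)^n=0\le r(\delta q)^{n-1}$ we get
\[
a_{nn}\nabla q^n\le\sum_{k=j+1}^{n-1}(ra_{n-1,k}-a_{nk})\nabla q^k,
\]
so $\nabla q^n\le0$ by induction.

\emph{Step 2: short times.} We use a Doob transform. By \eqref{eq:q}, for $n>j$,
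\[
\frac{(\delta R)^n}{q^n}=\sum_{k=j}^{n-1}d_{nk}\frac{q^k}{q^n}(f^n-f^k)
=\sum_{i=j+1}^n\tilde A_{ni}\nabla f^i=:(\tilde Df)^n,\qquad
\tilde A_{ni}:=\sum_{k=j}^{i-1}d_{nk}\frac{q^k}{q^n}.
\]
These kernels satisfy \Ass1 on the mesh starting at $t_j$. Moreover
$\tilde A_{nn}=a_{nn}$, and $\tilde A_{ni}\ge a_{ni}-a_{nj}$ by Step~1. (This
lower bound is a discrete form of the censored derivative of~\cite{DTX}.) For
$j\le m<n$ and $y(t)=\omega_{1+\alpha}((t-t_m)_+)$, inequality \eqref{eq:cheb}
gives
\[
(\tilde Dy)^n\ge1-\omega(t_n-t_j)\,\omega_{1+\alpha}(t_n-t_m)
\ge1-\frac1{\Gamma(1-\alpha)\Gamma(1+\alpha)}=\frac1\gamma.
\]
So the complementary kernels of $\tilde D$ obey \eqref{eq:tail}, with an extra
factor $\gamma$ in the second bound. The proof of Lemma~\ref{lem:explicit} used
nothing else. Now $(\tilde Df)^n\le\lambda_0f^n+\alpha^{-1}\lambda_1f^{n-1}$ by
Step~1, and $f^j\le1/(1-\kappa_0)$. Since $\ell\le\sigma^\alpha$, that proof
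yields
\[
f^n\le\frac1{1-\kappa_0}E_\alpha\Bigl(\frac{\gamma\ell(t_n-t_j)^\alpha}
{\alpha(1-\kappa_0)}\Bigr)\le B\quad\text{if $t_n-t_j\le\sigma^{-1}+\tau$.}
\]

\emph{Step 3: long times.} Let $m$ be the first index with
$t_m-t_j\ge\sigma^{-1}$. Step~2 covers $n\le m$, and all $n$ if there is no
such~$m$. So let $n>m$. Denote by $\delta_m$ the L1 derivative on the mesh
starting at $t_m$, and put $S^n:=\sum_{k=j}^md_{nk}q^k$. By \eqref{eq:q} and
Step~1,
\[
0\ge(\delta_mq)^n=S^n-a_{n,m+1}q^m\ge-a_{nj}q^m.
\]
Define $Z^m:=Bq^m\ge R^m$ and $Z^k:=R^k$ for $k>m$. The first inequality gives
\[
(\delta_mZ)^n\le(\delta R)^n+B(S^n-a_{n,m+1}q^m)
\le\lambda_0Z^n+\lambda_1Z^{n-1},
\]
and hence $R^n\le Bq^mF(t_n-t_m)$.

For $m<i\le n$ we have
$a_{ij}/a_{i,m+1}\le\vartheta:=((t_n-t_m)/(t_n-t_j))^\alpha$. So the second
inequality gives $(\delta_mq)^i\ge-\vartheta a_{i,m+1}q^m$. Multiplying by
$Q^{(n)}_{n-i}$ and summing over $i$, we find
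\[
q^n\ge(1-\vartheta)q^m\ge\alpha\,\frac{t_m-t_j}{t_n-t_j}\,q^m.
\]
Therefore $f^n\le\alpha^{-1}B\sigma(t_n-t_j)F(t_n-t_j)$, as required.
\end{proof}

\section{Stability and consistency}\label{sec:stability}
Let $\mathcal B$ be the bilinear form of $\mathcal L$, assumed coercive, and let
$X_h\subset H^1_0(\Omega)$ be finite dimensional. Write $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and inner product of $L_2(\Omega)$.
Assume \Ass1 and \Ass2.

First let $f=Lu+f_0(x,t)$ with $L>0$, and consider the Galerkin scheme
\[
\langle(\dfd u_h)^n,\chi\rangle+\mathcal B(u_h^{n-\theta},\chi)
=\langle Lu_h^{n-\theta}+f_0(t_{n-\theta}),\chi\rangle
\quad\text{for all $\chi\in X_h$.}
\]
Suppose $\theta\le(A_0^{(n)}-A_1^{(n)})/(2A_0^{(n)}-A_1^{(n)})$ for all $n$, with
$A_1^{(1)}:=0$. By \cite[Theorem~4.2]{LMZ}, $v^n=\|u_h^n\|$ then satisfies
\eqref{eq:quad} with $\Lambda=\lambda_0=2L$ and $g^n=2\|f_0(t_{n-\theta})\|$.
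Theorem~\ref{thm:main} gives
\[
\|u_h^n\|\le E_\alpha\Bigl(\frac{2\pi_ALt_n^\alpha}{1-\kappa_0}\Bigr)^{1/2}
\bigl(\|u_h^0\|+KG_n\bigr)\quad\text{if}\quad
\kappa_0=2(1-\theta)\pi_AL\Gamma(2-\alpha)\tau^\alpha<1.
\]
The corresponding factor in \cite{LMZ} is
$2E_\alpha(4\max(1,\rho)\pi_ALt_n^\alpha)$.

Next let $\theta=0$, and let $f$ be Lipschitz in $u$ with constant $L$. Consider
\[
\langle(\dfd u_h)^n,\chi\rangle+\mathcal B(u_h^n,\chi)
=\langle f(\cdot,t_n,u_h^{n-i}),\chi\rangle,
\]
where $i=0$ gives the implicit scheme and $i=1$ the linearized one. Suppose
$w^n\in X_h$, for example the Ritz projection of $u(t_n)$, satisfies these
equations with a residual $\langle\mathcal R^n,\chi\rangle$. Put
$e^n:=w^n-u_h^n$. By \Ass1 and the Cauchy--Schwarz inequality,
$\|e^n\|(\dfd\|e\|)^n\le\langle(\dfd e)^n,e^n\rangle$. Taking $\chi=e^n$ gives
\[
(\dfd\|e\|)^n\le L\|e^{n-i}\|+\|\mathcal R^n\|.
\]
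If $e^n=0$, this is immediate from \Ass1. Theorem~\ref{thm:linear} and
Remark~\ref{rem:general} now apply with $\Lambda=L$. For the L1 formula,
Theorem~\ref{thm:pointwise} gives
\[
\|e^n\|\le C\Bigl(\|e^0\|+\sum_{j=1}^nQ^{(n)}_{n-j}\|\mathcal R^j\|\Bigr),
\]
where $C$ depends only on $\alpha$, $L$, $T$ and an upper bound for $\kappa_0<1$.
For $i=1$ we have $\kappa_0=0$. The bracket is the usual error bound for a problem
without reaction. Thus any pointwise-in-time estimate of this consistency sum,
on any mesh, carries over to the semilinear problem.

\appendix
\section{A technical counterexample}
\begin{lemma}\label{lem:counter}
Let $0<\alpha\le0.08$ and $\ell_0=\ell$. For all sufficiently small $\kappa$,
there is a mesh with steps at most $\tau$ on which
$W^n>E_\alpha(\sigma_*^\alpha t_n^\alpha)$ for some $n$.
\end{lemma}
\begin{proof}
Rescale time so that $\sigma_*=1$. Then $\ell=b_\tau(1)$, and small $\kappa$ means
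small $\tau$. Put $\epsilon:=-\zeta(\alpha-1)\tau^{2-\alpha}/\Gamma(2-\alpha)>0$,
where $\zeta$ is the Riemann zeta function. We use the polylogarithm expansion
$\sum_{k\ge1}k^{1-\alpha}e^{-kx}=\Gamma(2-\alpha)x^{\alpha-2}+\zeta(\alpha-1)+O(x)$
\cite[25.12.12]{DLMF}. With \eqref{eq:symbol} it gives
\begin{equation}\label{eq:expansion}
\tau\sum_{k\ge1}\omega_{2-\alpha}(k\tau)e^{-pk\tau}
=p^{\alpha-2}-\epsilon+O(\tau^2),\qquad
b_\tau(p)=p^\alpha-\epsilon p^2+O(\tau^2),
\end{equation}
locally uniformly in $\operatorname{Re}p>0$. Hence $\ell=1-\epsilon+O(\tau^2)$ and
$b_\tau'(1)=\alpha-2\epsilon+O(\tau^2)$.

Suppose the lemma fails along a sequence $\tau\to0$. For each such $\tau$ we then
have $W^n\le e^{t_n}/\alpha$ on every mesh. Let $s=1/4$, and use equal steps $h$
on $[0,s]$, followed by steps $\tau$. On the uniform mesh of step $h$, for large
$p$,
\[
h\sum_{k\ge1}(W^k-1)e^{-pkh}=\frac{\ell h}{(e^{ph}-1)(b_h(p)-\ell)}
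\to\frac\ell{p(p^\alpha-\ell)}\quad\text{as $h\to0$.}
\]
Since $W$ is monotone, the continuity theorem for Laplace transforms shows that
its linear interpolant converges uniformly on $[0,s]$ to
$y(t):=E_\alpha(\ell t^\alpha)$. Integrating the history term by parts, we see
that the value of $W$ at $s+k\tau$ converges to $y(s)+V^k$, where $V^0=0$ and
\[
\sum_{i=1}^ka_{k-i}\nabla V^i-\ell V^k=\Phi(k\tau),\qquad
\Phi(t):=\ell y(s)-\int_0^s\omega(t+x)y'(s-x)\dd x.
\]
Here $\Phi(0)=0$ and $0\le V^k\le e^{s+k\tau}/\alpha$. Multiply by
$\tau e^{-pk\tau}$, sum over $k$, and let $p\downarrow1$, to get
\begin{equation}\label{eq:necessary}
\tau\sum_{k\ge1}\Phi(k\tau)e^{-k\tau}\le\frac{e^s}\alpha\,b_\tau'(1)
=e^s\Bigl(1-\frac{2\epsilon}\alpha\Bigr)+O(\tau^2).
\end{equation}

We now expand the left side. The function $\Psi:=\Phi-y'(s)\omega_{2-\alpha}$
vanishes at $0$, and
\[
\Psi''(t)=\int_0^s\omega''(t+x)\bigl(y'(s)-y'(s-x)\bigr)\dd x
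+y'(s)\int_s^\infty\omega''(t+x)\dd x=O(1+t^{-\alpha}),
\]
uniformly for $\ell$ near $1$. So the trapezoidal rule integrates $e^{-t}\Psi$
with error $O(\tau^2)$. By \eqref{eq:expansion}, the left side of
\eqref{eq:necessary} equals $\widehat\Phi(1)-\epsilon y'(s)+O(\tau^2)$, where the
hat denotes the Laplace transform. The function $V(t):=y(s+t)-y(s)$ solves
$\fd V-\ell V=\Phi$, and $\widehat y(1)=1/(1-\ell)$. Thus
\[
\widehat\Phi(1)=(1-\ell)\widehat V(1)
=e^s-(1-\ell)\Bigl(e^s\int_0^se^{-u}y(u)\dd u+y(s)\Bigr).
\]
Insert this in \eqref{eq:necessary}, divide by $\epsilon$, and let $\tau\to0$.
Since $\tau^2=o(\epsilon)$, with $E(t):=E_\alpha(t^\alpha)$ we obtain
\[
J:=\alpha\int_0^se^{-u}E(u)\dd u+\alpha e^{-s}\bigl(E(s)+E'(s)\bigr)-2\ge0.
\]

On the other hand, \eqref{eq:ML} gives
\[
J=s-\alpha\int\frac{\dd\varpi(r)}{1+r}
+\alpha\int\frac{r^2e^{-(1+r)s}}{1+r}\dd\varpi(r).
\]
The measure $\varpi$ is invariant under $r\mapsto1/r$, so the first integral is
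half its mass, namely $(1-\alpha)/(2\alpha)$. Also
$\alpha\dd\varpi\le\frac\alpha{2\pi}\cot\frac{\pi\alpha}2\,\frac{\dd r}r
\le\frac{\dd r}{\pi^2r}$. Hence
\[
J\le s-\frac{1-\alpha}2+\frac1{\pi^2}
\Bigl(\frac{e^{-s}}s-\int_s^\infty\frac{e^{-x}}x\dd x\Bigr).
\]
For $s=1/4$ we have $e^{-s}/s<3.1153$. The last integral exceeds
$-0.57722-\log s+s-s^2/4>1.0434$, by its alternating series. So
$J<-0.25+\alpha/2+0.21\le0$, a contradiction.
\end{proof}

\end{document}
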